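\documentclass{article}
\usepackage{amsmath,amssymb}
\newcommand{\sech}{\operatorname{sech}}
\newcommand{\re}{\operatorname{Re}}
\title{\bf Two-loop quantum cosmological correction to the gravitational constant from the kink-like solution of the de Sitter universe}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Darabi and Jalalzadeh proposed to read the Euclidean action of the closed de Sitter universe as the energy of a static scalar field, and to interpret the one-loop correction to that energy as a renormalization of the gravitational constant. In this paper we carry their scheme to two loops. Using shape invariance, we reduce the two-loop energy exactly to elementary terms and one absolutely convergent double integral. We prove that the real part of its coefficient lies between $-0.35$ and $-0.16$. We also correct the one-loop term. Both orders make the renormalized gravitational constant larger than the original one, which reverses the earlier conclusion.
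\end{abstract}

\section{Introduction}

The mass of a kink has been a testing ground for semi-classical field theory since the work of Dashen, Hasslacher and Neveu \cite{DHN}. At one loop it can be found from a closed formula for reflectionless potentials \cite{CCG}, from phase shifts \cite{GJ}, or from the generalized zeta function \cite{AI}. Much less is known at two loops. After the early work of de Vega \cite{dV}, Evslin and Guo expressed the two-loop energy of a general kink as a sum over normal modes \cite{EG}. For the $\phi^4$ double well this sum has been evaluated numerically \cite{E}.

Darabi and Jalalzadeh \cite{DJ} brought the one-loop methods to quantum cosmology. They identified the de Sitter instanton with a kink-like solution of a $(1+1)$-dimensional field theory. Since its classical energy is proportional to $1/G$, they interpreted the corrected energy as a renormalized gravitational constant, and reported
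\begin{equation}\label{old}
G_{one-loop}=\frac{G}{1+\frac12\left(\sqrt3-3/\sqrt\pi\right)}<G .
\end{equation}
The same expression appears in \cite{JD}. More recent studies of loop effects in de Sitter minisuperspace, such as the Gaussian prefactor of \cite{Sal} and the Borel resummation of \cite{Honda}, concern the transition amplitude and not this energy. The solution itself is also known as the critical bubble of thermal vacuum decay \cite{PSS}. To our knowledge its two-loop energy at zero temperature has not been computed.

In this paper we compute it. We first set up the equivalent field theory and quote the loop expansion. We then recompute the one-loop term, because (\ref{old}) was obtained from a spectrum that lacks the negative mode. The main step is the two-loop sunset diagram. Once frequency conservation is imposed, its three-mode vertex collapses to a single product, and all integrals over space and over modes can be done in closed form. This gives the exact result (\ref{main}). Finally we bound its real part and obtain the two-loop gravitational constant (\ref{final}).

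\section{Quantum cosmology of the closed de Sitter model}

We set $c=1$ and consider an empty closed universe with $\Lambda>0$. In Euclidean conformal time $x$ the line element is $ds^2=a(x)^2(dx^2+d\Omega_3^2)$. Put
\[
m=\frac{3\pi}{2G},\qquad a_0^2=\frac3\Lambda,\qquad \phi=\frac a{a_0}.
\]
With the sign appropriate to tunneling, the action used in \cite{DJ} is
\begin{equation}\label{action}
S_0=ma_0^2\int dx\left[\tfrac12\phi'^2+V(\phi)\right],\qquad V=\tfrac12\phi^2-\tfrac12\phi^4 .
\end{equation}
Throughout we write $s=\sech x$ and $t=\tanh x$. The four-sphere is the kink-like solution $\bar\phi=s$. Its action is
\[
S_0=\tfrac23ma_0^2=\hbar\mathcal S,\qquad \mathcal S=\frac{3\pi}{\hbar G\Lambda},
\]
where $\mathcal S$ is the de Sitter entropy.

Following \cite{DJ}, we regard (\ref{action}) as the static energy of the canonical field $\Phi=\sqrt m\,a$ and quantize this field with an auxiliary time. We use the same mass counterterm, which amounts to normal ordering in the vacuum $\phi=0$. The energy of the kink-like state then has the expansion
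\begin{equation}\label{exp}
\varepsilon=ma_0^2\left[\tfrac23+e_1g+e_2g^2+O(g^3)\right],\qquad g=\frac{\hbar}{ma_0^2}=\frac{2}{3\mathcal S}.
\end{equation}
The state is unstable, so $\varepsilon$ is complex and its real part plays the role of the mass. At fixed $\Lambda$ the renormalized gravitational constant is therefore defined by
\begin{equation}\label{def}
\frac{G}{G_{ren}}=\frac{\re\varepsilon}{\hbar\mathcal S}
=1+\frac{\re e_1}{\mathcal S}+\frac{2\re e_2}{3\mathcal S^2}+O(\mathcal S^{-3}).
\end{equation}

\section{Semi-classical soliton states to two loops}

On the solution we have $V'''=-12s$ and $V''''=-12$. The fluctuation operator is
\[
\Delta=-\frac{d^2}{dx^2}+1-6s^2 .
\]
It is shape invariant \cite{CKS}. Applying the factorization operators $A_l^\dagger=-d/dx+lt$ to a free wave gives
\begin{equation}\label{jost}
\chi_\kappa=A_2^\dagger A_1^\dagger e^{-\kappa x}=e^{-\kappa x}\left(3t^2+3\kappa t+\kappa^2-1\right),\qquad
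\Delta\chi_\kappa=(1-\kappa^2)\chi_\kappa .
\end{equation}
The normalized modes and their eigenvalues $\lambda=\omega^2$ are
\[
\begin{array}{ll}
\xi_-=\chi_2/\sqrt{12}=\frac{\sqrt3}{2}s^2, & \lambda_-=-3,\\[3pt]
\xi_0=\chi_1/\sqrt6=\sqrt{3/2}\;st, & \lambda_0=0,\\[3pt]
\xi_k=\chi_{ik}/\sqrt{(k^2+1)(k^2+4)},\quad & \lambda_k=1+k^2 .
\end{array}
\]
They satisfy
\begin{equation}\label{dens}
|\xi_k|^2=1-\frac{2\xi_0^2}{k^2+1}-\frac{4\xi_-^2}{k^2+4}.
\end{equation}
With $\kappa=\sqrt{1+z}$, the kernel of $(\Delta+z)^{-1}$ is
\begin{equation}\label{green}
\mathcal G_z(x,x')=\frac{\chi_\kappa(x)\chi_\kappa(-x')}{2\kappa\,z(z-3)},\qquad x\ge x'.
\end{equation}

As is usual for unstable configurations \cite{GJ}, we define the energy by continuing the loop formulas in the frequency of the unstable mode. We take $\omega_-=-i\sqrt3$, which describes a decaying state. The other sign conjugates $\varepsilon$ and leaves (\ref{def}) unchanged.

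The zeta function prescription of \cite{AI,DJ} reads
\begin{equation}\label{zeta}
e_1=\frac12\lim_{r\to-1/2}\left[\zeta_\Delta(r)-\zeta_v(r)+r\int\frac{dk}{2\pi}\,\lambda_k^{-r-1}\int dx\,(V''-1)\right].
\end{equation}
Here $\zeta_v$ belongs to the vacuum, and the zero mode is left out of $\zeta_\Delta$.

At two loops we use the formula of Evslin and Guo \cite{EG}; see also \cite[Eq.~(2.14)]{E}. Define
\[
\mathcal I=\frac{\xi_-^2}{2\omega_-}+\int\frac{dk}{2\pi}\frac{|\xi_k|^2-1}{2\omega_k},\qquad
V_{123}=\int dx\,V'''\,\xi_{n_1}\xi_{n_2}\xi_{n_3}.
\]
The labels $1,2,3$ stand for arbitrary modes $n_1,n_2,n_3$, and the labels $0$ and $-$ for the two bound states. Then $e_2=e_{tad}+e_{sun}$, where
\begin{equation}\label{tad}
e_{tad}=\frac18\int dx\,V''''\mathcal I^2-\frac18\int dx\,(V'''\mathcal I)\,\Delta^{-1}(V'''\mathcal I),
\end{equation}
\begin{equation}\label{sun}
\begin{split}
e_{sun}={}&-\frac1{48}{\sum}'\frac{|V_{123}|^2}{\omega_1\omega_2\omega_3(\omega_1+\omega_2+\omega_3)}\\
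&+\frac1{16}{\sum}'\frac{|V_{012}|^2}{\omega_1\omega_2(\omega_1+\omega_2)^2}
-\frac18{\sum}'\frac{|V_{001}|^2}{\omega_1^4}.
\end{split}
\end{equation}
Mode sums include $\int dk/2\pi$, and a prime excludes the zero mode. The function $V'''\mathcal I$ is even, so it is orthogonal to $\xi_0$. No vacuum subtraction is needed, since $V'''$ vanishes at infinity.

\section{Renormalized energy of the kink-like solution}

Let $L=\ln(2+\sqrt3)$, so that $\int dk\,(k^2+4)^{-1}(k^2+1)^{-1/2}=L/\sqrt3$. From (\ref{dens}),
\[
\zeta_\Delta(r)-\zeta_v(r)=\omega_-^{-2r}-\frac1\pi\int dk\,\lambda_k^{-r}\left[\frac3{\lambda_k}-\frac{6}{\lambda_k(k^2+4)}\right].
\]
We also have $\int dx\,(V''-1)=-12$, and $(1+2r)\int dk\,\lambda_k^{-r-1}\to2$ as $r\to-1/2$. Hence (\ref{zeta}) gives
\begin{equation}\label{e1}
e_1=\frac{\sqrt3L-3}{\pi}-\frac{\sqrt3}{2}\,i,\qquad \re e_1=-0.22885\ldots
\end{equation}
This agrees with the formula of \cite{CCG} continued to an imaginary frequency. It differs from \cite{DJ}, where the zeta function is evaluated on the eigenvalues $3$ and $k^2+4$. Those belong to $\Delta+3$, not to $\Delta$.

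We turn to two loops. Equation (\ref{dens}) gives
\[
\mathcal I=-\frac{\xi_0^2}{\pi}+\gamma\,\xi_-^2,\qquad
\gamma=-\frac{L}{\sqrt3\,\pi}+\frac{i}{2\sqrt3}.
\]
Thus $\mathcal I=\alpha s^2+\beta s^4$, with $\alpha=-3/(2\pi)$ and $\beta=-\alpha+3\gamma/4$. Direct differentiation shows that $\Delta^{-1}s^3=-s/4$ and $\Delta^{-1}s^5=(s^3-2s)/6$. Using $\int s^4=4/3$, $\int s^6=16/15$ and $\int s^8=32/35$ in (\ref{tad}), we find
\begin{equation}\label{tadres}
e_{tad}=4\alpha^2+\frac{32}5\alpha\beta+\frac{16}7\beta^2
=\frac97\gamma^2-\frac{72\gamma}{35\pi}-\frac9{35\pi^2}.
\end{equation}

\paragraph{The sunset in closed form.}
All three sums in (\ref{sun}) are encoded in the function
\begin{equation}\label{F}
F=\int dx\,dx'\,V'''(x)V'''(x')\prod_{j=1}^3\mathcal G_{z_j}(x,x')
=\sum\frac{|V_{123}|^2}{\prod_j(\lambda_j+z_j)},
\end{equation}
where the sum now includes the zero mode. Put $\kappa_j=\sqrt{1+z_j}$ and
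\begin{equation}\label{vars}
\begin{gathered}
K=\kappa_1+\kappa_2+\kappa_3,\qquad b=\kappa_1\kappa_2+\kappa_2\kappa_3+\kappa_3\kappa_1,\qquad \rho=\kappa_1\kappa_2\kappa_3,\\
\sigma=\tfrac12(z_1+z_2+z_3),\qquad Z=z_1z_2z_3,\qquad D=\prod_j(z_j-3).
\end{gathered}
\end{equation}
By (\ref{green}),
\[
F=\frac{36N}{\rho ZD},\qquad N=\int_{x>x'}dx\,dx'\,f(x)f(-x'),\qquad f=s\,\chi_{\kappa_1}\chi_{\kappa_2}\chi_{\kappa_3}.
\]
Multiplying out (\ref{jost}) gives $f=se^{-Kx}P(t)$, where
\[
\begin{split}
P={}&27t^6+27Kt^5+9(K^2+b-3)t^4+9K(b-2)t^3\\
&+3(b^2+b+K\rho-2K^2+3)t^2+3(K-Kb+3\rho+b\rho)t+Z .
\end{split}
\]

We now remove a total derivative, as in Hermite's reduction of rational integrals. There are a unique constant $C$ and a unique quintic polynomial $Q(t)$ with
\begin{equation}\label{red}
f=Cse^{-Kx}-\frac{d}{dx}\left(se^{-Kx}Q\right).
\end{equation}
Indeed, in terms of the coefficients of $t^n$, this equation says
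\[
P_n=nQ_{n-1}+KQ_n-(n+1)Q_{n+1}\quad(1\le n\le6),\qquad C=Z-KQ_0+Q_1 .
\]
Solving downward from $Q_5=9/2$, we obtain
\begin{equation}\label{C}
C=Z+\tfrac38(\sigma-1)\,\mathcal K,
\end{equation}
\[
\mathcal K=\sum_jz_j^2-2\sum_{j<l}z_jz_l=K^4-4K^2b+8K\rho+2K^2-4b-3 .
\]
Insert (\ref{red}) into $N$, first for $f(x)$ and then, in the term that remains a double integral, for $f(-x')$. Since $\int dx\,s(x)s(x-u)=2u/\sinh u$, the result is
\begin{equation}\label{N}
N=C^2\,\psi'\!\left(\frac{K+1}2\right)+R,\qquad R=\int_{-1}^1dt\,Q(t)\left[P(-t)+C\right],
\end{equation}
where $\psi'$ is the trigamma function.

The frequencies on the three lines of the diagram add up to zero, and the $z_j$ are their squares. This makes $\mathcal K$ vanish, so the vertex factor collapses to $C=Z$. In terms of
\begin{equation}\label{y}
y=\frac{K^2-3-4\sigma}{2K},
\end{equation}
the relations $2b=K^2-2\sigma-3$ and $\mathcal K=0$ give
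\[
b=\frac{K^2+2Ky-3}4,\qquad \rho=\frac{(K^2+1)y-2K}4,\qquad Z=\frac{(K^2-1)^2(y^2-1)}{16}.
\]
The coefficients of $Q$ become
\[
\begin{gathered}
Q_5=\tfrac92,\qquad Q_4=\tfrac92K,\qquad Q_3=\tfrac9{16}(3K^2+2Ky-5),\\
Q_2=\tfrac3{16}K(K^2+6Ky-7),\qquad Q_1=KQ_0,\\
Q_0=\tfrac3{16}(2Ky^2+K^2y+9y-4K).
\end{gathered}
\]
Integrating the polynomial in (\ref{N}), we get
\begin{equation}\label{R}
\begin{split}
R=\frac{K^2-1}{4480}\Big[&-420Ky^4+(210K^4-1008K^2-1890)y^3\\
&-(35K^5-238K^3+419K)y^2\\
&+(84K^4-1908K^2+4320)y-7K^5-226K^3+4133K\Big].
\end{split}
\end{equation}

The zero mode produces a pole of $F$ at $Z=0$. There we may take $z_3=0$ and $z_1=z_2=\sigma$, so that $y=1$, $K=1+2\sqrt{1+\sigma}$ and $D=-3(\sigma-3)^2$. Then (\ref{R}) factorizes as $R=-\frac6{35}\sqrt{1+\sigma}\,\sigma(\sigma-3)(7\sigma+3)$, and
\begin{equation}\label{h}
ZF\big|_{Z=0}=36\,h(\sigma),\qquad h(\sigma)=\frac{2\sigma(7\sigma+3)}{35\sqrt{1+\sigma}\,(\sigma-3)}.
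\end{equation}
On the other hand, (\ref{F}) shows that
\begin{equation}\label{hsum}
36\,h(\sigma)=\sigma^2\sum\frac{|V_{012}|^2}{(\lambda_1+\sigma)(\lambda_2+\sigma)}.
\end{equation}
This provides a check on (\ref{R}). By translation invariance the sum in (\ref{hsum}) equals $\frac32\int dx\,(-6s^2)''\,\mathcal G_\sigma(x,x)$, and this elementary integral reproduces (\ref{h}).

We shall need two moments,
\[
m_1={\sum}'\frac{|V_{012}|^2}{\lambda_1\lambda_2},\qquad m_2={\sum}'\frac{|V_{001}|^2}{\lambda_1^2}.
\]
Differentiating the field equation twice gives $\Delta\bar\phi''=-V'''\bar\phi'^2$, and hence $m_2=\frac94\int(\bar\phi'')^2$. The coefficient of $\sigma^2$ in (\ref{hsum}) is $m_1-2m_2$, and (\ref{h}) shows that it equals $-156/35$. Therefore
\begin{equation}\label{mom}
m_1=-\frac9{35},\qquad m_2=\frac{21}{10}.
\end{equation}

\paragraph{The frequency integral.}
Let $\nu_1,\nu_2$ be real and put
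\begin{equation}\label{contour}
\nu_3=-\nu_1-\nu_2,\qquad z_j=-i\nu_j^2 .
\end{equation}
The factor $-i$ keeps the contour away from the pole of the negative mode. Since $\mathcal K=0$, a symmetric function $u$ of the $z_j$ depends only on $\sigma$ and $Z$. We define
\[
\mathcal L[u]=-i\int\frac{d^2\nu}{(2\pi)^2}\left[u-\frac{u^0(\sigma)}Z\right],\qquad u^0=Zu\big|_{Z=0}.
\]
Let $u$ be the average of $\prod_j(\lambda_j+z_j)^{-1}$ over permutations of the $z_j$. We claim that
\begin{equation}\label{L}
\mathcal L[u]=
\begin{cases}
\dfrac1{4\omega_1\omega_2\omega_3(\omega_1+\omega_2+\omega_3)}, & \text{no zero mode},\\[10pt]
-\dfrac1{4\omega_1\omega_2(\omega_1+\omega_2)^2}+\dfrac{\sqrt3}{4\pi\lambda_1\lambda_2}, & \text{only }\lambda_3=0,\\[10pt]
\left(\dfrac13-\dfrac{\sqrt3}{2\pi}\right)\dfrac1{\lambda_1^2}, & \text{only }\lambda_1\ne0 .
\end{cases}
\end{equation}
The case of three zero modes does not arise, because $V_{000}=0$ by parity.

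It suffices to prove (\ref{L}) for $z_j=\nu_j^2$, without the prefactor $-i$, and with positive frequencies. Both sides are then homogeneous of degree $-2$ in the eigenvalues and analytic for $\re\omega_j>0$. Passing to (\ref{contour}) amounts to replacing $\omega_j$ by $e^{i\pi/4}\omega_j$, which lies in this half plane for every non-zero mode, including $\omega_-$. We use polar coordinates, in which
\[
d^2\nu=\frac{d\sigma\,d\varphi}{\sqrt3},\qquad Z=\frac4{27}\sigma^3\cos^23\varphi .
\]

In the first case $u^0=0$. Fourier transformation turns the integral into $\int d\tau\prod_je^{-\omega_j|\tau|}/(2\omega_j)$, which is the stated value.

In the second case put $n(\sigma)=(\lambda_1+\sigma)^{-1}(\lambda_2+\sigma)^{-1}$. Since $\sum_j1/z_j=\sigma^2/Z$, the integrand is the average over permutations of
\begin{equation}\label{sub}
\frac1{\nu_3^2}\left[\frac1{(\lambda_1+\nu_1^2)(\lambda_2+\nu_2^2)}-n(\sigma)\right].
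\end{equation}
After averaging over $\nu_1\leftrightarrow\nu_2$ the bracket vanishes to second order at $\nu_3=0$. We may therefore integrate its two terms separately as Hadamard finite parts in $\nu_3$. The Fourier transform of the finite part of $\nu_3^{-2}$ is $-|\tau|/2$, so the first term gives $-1/[4\omega_1\omega_2(\omega_1+\omega_2)^2]$. In the second we write $\sigma=\frac34\nu_3^2+\frac14(\nu_1-\nu_2)^2$ and integrate by parts in $\nu_3$. This gives
\[
-\frac32\int\frac{d^2\nu}{(2\pi)^2}\,n'(\sigma)=\frac{\sqrt3}{4\pi}\,n(0).
\]

In the third case we may set $\lambda_1=1$. Then $\prod_j(1+z_j)=Z+(\sigma+1)^2$, and the integrand is
\[
\frac{\sigma+3}{3(\sigma+1)\left[Z+(\sigma+1)^2\right]}.
\]
The angular integration leaves
\[
\frac1{2\pi}\int_0^\infty\frac{d\sigma}{(\sigma+1)^2\sqrt{4\sigma+3}}=\frac13-\frac{\sqrt3}{2\pi}.
\]
This proves (\ref{L}).

We may apply (\ref{L}) term by term to (\ref{F}). To see this, write $w_j=|\omega_j|\ge1$ and note that $|\lambda-i\nu^2|\ge(|\lambda|+\nu^2)/\sqrt2$. The absolute integrals in the three cases are then bounded by a constant times
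\[
\frac1{w_1w_2w_3(w_1+w_2+w_3)},\qquad \frac1{w_1w_2(w_1+w_2)},\qquad \frac1{w_1^4}.
\]
For the second bound one applies Taylor's theorem to (\ref{sub}) on $|\nu_3|\le1$ and estimates its two terms separately elsewhere. The vertices are bounded and decay exponentially in the total momentum, so all three bounds are summable against $|V_{123}|^2$. Fubini's theorem therefore applies, and $\mathcal L[F]$ converges absolutely.

Comparing (\ref{L}) with (\ref{sun}), and using (\ref{mom}), we find
\[
e_{sun}=-\frac{\mathcal L[F]}{12}+\frac{\sqrt3}{16\pi}(m_1-2m_2)-\frac{m_2}{24}
=-\frac{\mathcal L[F]}{12}-\frac{39\sqrt3}{140\pi}-\frac7{80}.
\]
Adding (\ref{tadres}), we arrive at the exact two-loop coefficient
\begin{equation}\label{main}
\boxed{\begin{aligned}
e_2={}&\frac97\gamma^2-\frac{72\gamma}{35\pi}-\frac9{35\pi^2}-\frac7{80}-\frac{39\sqrt3}{140\pi}\\
&+3i\int_{\mathbb R^2}\frac{d^2\nu}{(2\pi)^2}\,\frac1Z\left[\frac{Z^2\,\psi'\!\left(\frac{K+1}2\right)+R}{\rho D}-h(\sigma)\right].
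\end{aligned}}
\end{equation}
The integrand is given explicitly by (\ref{vars}), (\ref{y}), (\ref{R}), (\ref{h}) and (\ref{contour}), with principal square roots.

\section{Renormalized gravitational constant}

To determine the effect on $G$ we now bound $\re e_2$. We return to (\ref{sun}) and sort its terms by the modes they contain. In this section the labels $1,2,3$ refer to the continuum only, and an integral sign without a differential means $\int dk/2\pi$ over each continuum label.

Parity gives $V_{0--}=0$. Since $V_{---}=-45\sqrt3\,\pi/32$, three negative modes contribute $-75\pi^2/16384$. The last sum in (\ref{sun}) contributes $-m_2/8=-21/80$. From $V'''\bar\phi'=[d/dx,\Delta]$ we have
\[
|V_{0-k}|^2=\tfrac32(\lambda_k+3)^2\,|\langle\xi_k,\xi_-'\rangle|^2 .
\]
By completeness, the terms with one mode of each kind therefore have real part
\[
-\frac38\int|\langle\xi_k,\xi_-'\rangle|^2=-\frac38\left(\frac45-\frac{9\pi^2}{128}\right).
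\]
Taking real parts of the remaining terms, we obtain
\begin{equation}\label{split}
\re e_2=e_*+B+X_0+X_--X_c,
\end{equation}
\[
e_*=\re e_{tad}-\frac9{16}+\frac{357\pi^2}{16384}=-0.246849\ldots,
\]
where the following four quantities are positive:
\[
\begin{aligned}
B&=\frac1{48}\int\frac{|V_{--k}|^2}{\lambda_k+12}, &
X_-&=\frac1{16}\int\frac{|V_{-12}|^2}{\omega_1\omega_2[(\omega_1+\omega_2)^2+3]},\\
X_0&=\frac1{16}\int\frac{|V_{012}|^2}{\omega_1\omega_2(\omega_1+\omega_2)^2},\quad &
X_c&=\frac1{48}\int\frac{|V_{123}|^2}{\omega_1\omega_2\omega_3(\omega_1+\omega_2+\omega_3)}.
\end{aligned}
\]
Since $\lambda_k\ge1$, completeness gives
\begin{equation}\label{B}
B\le\frac1{624}\left(81\int dx\,s^{10}-V_{---}^2\right)
=\frac1{624}\left(\frac{2304}{35}-\frac{6075\pi^2}{1024}\right)<0.01167 .
\end{equation}

Let $M_0$, $M_-$ and $M_c$ be the integrals of $|V_{012}|^2$, $|V_{-12}|^2$ and $|V_{123}|^2$ against $1/(\lambda_1\lambda_2)$. The inequality of arithmetic and geometric means gives
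\[
\omega_1\omega_2(\omega_1+\omega_2)^2\ge4\lambda_1\lambda_2,\qquad
(\omega_1+\omega_2+\omega_3)(\lambda_1+\lambda_2+\lambda_3)\ge9\,\omega_1\omega_2\omega_3 .
\]
It follows that
\begin{equation}\label{amgm}
X_0\le\frac{M_0}{64},\qquad X_-\le\frac{M_-}{64},\qquad X_c\le\frac{M_c}{144}.
\end{equation}
By (\ref{dens}) we have $\int|\xi_k|^2/\lambda_k=\frac14(1-t^2+2t^4)$. Summing over the third mode by completeness then yields
\begin{equation}\label{tot}
M_0+M_-+M_c=9\int_{-1}^1dt\,(1-t^2+2t^4)^2=\frac{152}7 .
\end{equation}

To separate the three moments we need two vertices. Equation (\ref{red}) gives $\int dx\,f=\pi C/\cos(\pi K/2)$ for $|\re K|<1$, and this extends to the bound states by analytic continuation. With $q=k_1+k_2$ and $p=k_1-k_2$, equation (\ref{C}) gives
\[
|V_{0-k}|^2=\frac{9\pi^2}{128}\,\frac{k^4(k^2+4)^3}{(k^2+1)\sinh^2(\pi k/2)},
\]
\[
|V_{-12}|^2=\frac{27\pi^2}{64}\,\frac{(\lambda_1+\lambda_2+3)^2(p^2+1)^2(q^2+1)^2}{\lambda_1\lambda_2(\lambda_1+3)(\lambda_2+3)\cosh^2(\pi q/2)} .
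\]

We begin with $M_0$. We have
\[
\frac{k^2(k^2+4)^3}{\lambda_k^2}=\lambda_k^2+8\lambda_k+18-\frac{27}{\lambda_k^2}.
\]
The integrals of $1$, $\lambda_k$, $\lambda_k^2$ and $\lambda_k^{-2}$ against $\pi k^2dk/\sinh^2(\pi k/2)$ are
\[
\frac83,\qquad \frac{24}5,\qquad \frac{456}{35},\qquad 7\zeta(3)-\frac{\pi^2}2-2 .
\]
All four follow from Binet's formula, by which the integral of $(k^2+\mu^2)^{-1}$ against this measure is $2\mu\psi'(\mu/2)-4-4/\mu$. Since $m_1=M_0-\frac23\int|V_{0-k}|^2/\lambda_k$, we get
\begin{equation}\label{M0}
M_0=-\frac9{35}+\frac3{128}\left[\frac{696}7-27\left(7\zeta(3)-\frac{\pi^2}2-2\right)\right]=1.1369\ldots
\end{equation}

For $M_-$ we integrate over $k_1$ at fixed $q$, using the residues at $k_1=i,\,2i,\,q+i,\,q+2i$. The result is $M_-=\frac9{10}\langle J\rangle$, where
\[
J(q)=\frac{25+2q^2}9+\frac1{9(q^2+16)}+\re\left[\frac1{2v^3}+\frac5{6v^2}+\frac{53}{36v}\right],\qquad v=2+iq .
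\]
The average is taken with the probability density $\frac{15\pi}{128}(q^2+1)^2\sech^2(\pi q/2)$, for which $\langle q^2\rangle=9/7$. Since $|v|\ge2$ and $\re(1/v)=2/|v|^2$, the real part of the bracket lies between $0$ and $145/144$. Hence
\begin{equation}\label{J}
\frac{25+2q^2}9\le J\le\frac{91}{24}+\frac{2q^2}9,\qquad 2.757<M_-<3.670 .
\end{equation}

The same integration gives a lower bound on $X_-$. We have $(\lambda_1-\lambda_2)^2=p^2q^2$, and $p^2\le\lambda_1\lambda_2$ by Cauchy's inequality. Therefore
\[
\frac{(\omega_1+\omega_2)^2+3}{\omega_1\omega_2}
=4+\frac3{\omega_1\omega_2}+\frac{p^2q^2}{\omega_1\omega_2(\omega_1+\omega_2)^2}\le7+\frac{q^2}4 ,
\]
and so
\begin{equation}\label{Xm}
X_-\ge\frac9{160}\left\langle\frac{J}{7+q^2/4}\right\rangle\ge\frac9{160}\cdot\frac{25}{63}>0.0223 .
\end{equation}

We now collect these estimates. Equations (\ref{amgm})--(\ref{J}) give $X_0+X_-<0.07511$ and $X_c<0.1238$. Inserting these with (\ref{B}) and (\ref{Xm}) into (\ref{split}), we conclude that
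\begin{equation}\label{window}
-0.35<\re e_2<-0.16 .
\end{equation}
By (\ref{def}) and (\ref{e1}), the two-loop gravitational constant is
\begin{equation}\label{final}
\boxed{\;G_{two-loop}=G\left[1-\frac{3-\sqrt3\ln(2+\sqrt3)}{\pi\,\mathcal S}-\frac{\eta}{\mathcal S^2}\right]^{-1},\qquad 0.106<\eta<0.234 .\;}
\end{equation}
Here $\mathcal S=3\pi/(\hbar G\Lambda)\gg1$, and $\eta=-\frac23\re e_2$ is given exactly by (\ref{main}). Each loop order makes the renormalized constant larger than $G$.

\section{Conclusion}

We have extended the kink calculation of the gravitational constant in the closed de Sitter universe from one loop to two. The general two-loop formula is that of Evslin and Guo, and the corrected one-loop term follows from known methods. The new results are the vertex identity (\ref{C}), the closed form (\ref{N}) and (\ref{R}) of the sunset integrand, the exact coefficient (\ref{main}), and the bounds (\ref{window}). Equation (\ref{final}) replaces (\ref{old}). The correction has the opposite sign, and it vanishes in the classical limit $\hbar G\Lambda\to0$.

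We have not reduced the integral in (\ref{main}) to known constants. For orientation, a coarse quadrature by hand gives $e_2\approx-0.24-0.45i$, that is $\eta\approx0.16$. This estimate carries no error bound, and none of the results above depends on it.

Finally, these corrections should be distinguished from those of four-dimensional quantum gravity. As in \cite{DJ}, the energy belongs to an auxiliary field theory, and reading it as a change of $G$ is an interpretation. Its imaginary part describes decay in the auxiliary time and is not the nucleation rate of the universe. The coefficient $e_2$ also depends on the renormalization scheme. Replacing the squared vacuum mass $1$ by $1+\delta g^2$ adds $\delta$ to $e_2$ and leaves $e_1$ unchanged. The sign in (\ref{window}) is thus a statement about normal ordering, the scheme in which the one-loop problem was posed.

\end{document}
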